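\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}\newcommand{\bbR}{\mathbb R}
\newcommand{\W}{\mathbf W}\newcommand{\B}{\mathbf B}\newcommand{\Bh}{\widehat{\mathbf B}_a}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathbf K}\newcommand{\G}{\mathbf G}\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}\newcommand{\J}{\mathbf J}\newcommand{\Cm}{\mathbf C}
\newcommand{\V}{\mathbf V}\newcommand{\T}{\mathbf T}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\F}{\mathbf F}\newcommand{\Om}{\mathbf O}
\newcommand{\Lm}{\mathbf L}\newcommand{\Um}{\mathbf U}\newcommand{\St}{\widetilde{\mathbf S}}
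\newcommand{\hh}{\mathbf h+\frac12\mathbf I}\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}\newcommand{\oP}{o_{\mathbb P}}\newcommand{\OP}{O_{\mathbb P}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Sharp ranges of scale and dimension\\ in high-dimensional wavelet eigenanalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $r$ largest eigenvalues of the wavelet random matrix at scale $a$ of $n$ measurements in dimension $p$. The measurements are the sum of noise and of an $r$-variate fractional signal with scaling exponents $h_1\le\dots\le h_r$. Abry, Boniece, Didier and Wendt proved a law of large numbers and a central limit theorem for these eigenvalues when $n=o(a^{h_1+3/2})$ and $p=O(n/a)$. We find the exact range of both results. For independent, nondegenerate linear processes with four moments, their central limit theorem holds for the $q$-th eigenvalue if and only if $p=o(n^{1/2}a^{2h_q+1/2})$. Their law of large numbers holds if and only if $p=o(na^{2h_q})$. Throughout this larger range, the same Gaussian limit is obtained by centering at the median, however slowly $a$ diverges. Up to $p=O(na^{4h_q+1})$ we determine the fluctuations of every outlier, and for Gaussian noise there are no outliers beyond that order. With no structural assumption on the noise, we weaken the original scale condition to $n=o(a^{2h_q+2})$, which is optimal in that generality.
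\end{abstract}

\section{Introduction}

Let $Y$ be a $p$-variate stochastic process observed at times $1,\dots,n$, and let $D(a2^j,k)\in\bbR^p$ be its \emph{wavelet coefficient} at the dyadic scale $a2^j$ and shift $k$ (see Appendix \ref{s:mra}). With $^*$ denoting transposition, the sample second moment
\begin{equation}\label{e:W}
\W(a2^j)=\frac1{n_{a,j}}\sum_{k=1}^{n_{a,j}}D(a2^j,k)D(a2^j,k)^*,\qquad n_{a,j}=\frac n{a2^j},
\end{equation}
is called a \emph{wavelet random matrix}. The rates at which its eigenvalues grow with the scale reveal the scaling laws present in $Y$. We study these eigenvalues for the model
\begin{equation}\label{e:model}
Y(t)=\mathbf PX(t)+Z(t).
\end{equation}
Here $X$ is a latent fractional process of fixed dimension $r$ with scaling exponents $h_1\le\dots\le h_r$, the $p\times r$ matrix $\mathbf P$ is deterministic, and the noise $Z$ may be correlated in time and across coordinates.

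Write $\lambda_{q,j}$ and $\bar\lambda_{q,j}$ for the $(p-r+q)$-th smallest eigenvalues of $\W(a2^j)$ and $\E\W(a2^j)$, $q=1,\dots,r$. Abry, Boniece, Didier and Wendt (2024), hereafter ABDW, proved in their Theorem 3.1 that
\begin{equation}\label{e:lln}
\lambda_{q,j}/a^{2h_q+1}\stackrel{\Pp}{\longrightarrow}\xi_q(2^j)>0.
\end{equation}
Their Theorem 3.2 states that, if equal exponents have distinct limits $\xi_q$, then
\begin{equation}\label{e:clt}
\sqrt{n_{a,j}}\,(\log\lambda_{q,j}-\log\bar\lambda_{q,j})\quad\text{converges to a centered Gaussian law,}
\end{equation}
jointly in $q$ and $j$. Both theorems are stated under the conditions
\begin{equation}\label{e:old}
n/a^{h_1+3/2}\to0,\qquad pa/n=O(1).
\end{equation}
The first condition is costly. For $h_1=1/2$, say, it forces the rate in \eqref{e:clt} to be slower than $n^{1/4}$.

This paper determines what \eqref{e:old} should be replaced with. Under the other assumptions of ABDW, we show that $n/a^{2h_q+2}\to0$ suffices for \eqref{e:clt} and cannot be weakened (Theorem \ref{t:general}). Much more is true when signal and noise are independent linear processes with finite fourth moments. Suppose only that $a\to\infty$ and $n/a\to\infty$. Under natural nondegeneracy conditions there are three thresholds.
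\begin{itemize}
\item[$(i)$] For a simple limit $\xi_q$, statement \eqref{e:clt} holds if and only if $p=o(n^{1/2}a^{2h_q+1/2})$ (Theorem \ref{t:bias}). For $p\asymp n/a$ this reads $n/a^{4h_q+3}\to0$.
\item[$(ii)$] Statement \eqref{e:lln} holds if and only if $p=o(na^{2h_q})$. In this whole range, \eqref{e:clt} holds with the same limit once $\bar\lambda_{q,j}$ is replaced by a median of $\lambda_{q,j}$ (Theorem \ref{t:main}). So, for $p=O(n/a)$, the scale condition disappears, and the rate can be arbitrarily close to $\sqrt n$.
\item[$(iii)$] For $p=O(na^{4h_q+1})$, an eigenvalue that exceeds the noise spectrum by a multiple of $a^{2h_q+1}$ fluctuates like an eigenvalue of a Gaussian matrix of fixed size. It is asymptotically normal if $h_q$ is simple. For larger $p$ and Gaussian noise, no such separation is possible (Theorem \ref{t:outlier}).
\end{itemize}
Along the way we prove that the norm bound which ABDW assume for the noise holds for linear noise with four moments and bounded spectral density. They proved it for Gaussian noise and listed the non-Gaussian case among their open problems.

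Wavelet eigenanalysis was introduced in fixed dimension by Abry and Didier (2018a, 2018b). In high dimensions, the regression theory of Abry et al.\ (2023) uses conditions at least as strong as \eqref{e:old}. Abry, Didier, Orejola and Wendt (2024) treat the bulk of the spectrum for noiseless measurements with $p=o(\sqrt{n/a})$. We know of no earlier relaxation of \eqref{e:old}.

The closest results elsewhere concern spiked random matrices. For independent observations, the transition at which an outlier appears is due to Baik et al.\ (2005), and the fluctuations of outliers were studied by Paul (2007) and Bai and Yao (2008). For divergent spikes, the upward bias of order dimension over sample size and central limit theorems with corrected centering appear in Wang and Fan (2017), Cai et al.\ (2020) and Diaconu (2021). Thresholds $(i)$ and $(ii)$ are the ones that this literature suggests. Threshold $(iii)$ matches the transition found by Feldman (2021) and Ben Arous et al.\ (2021) for long matrices with independent entries. Dependence in both time and space has been treated for separable covariances by Onatski (2012), Ding and Yang (2021) and Wang and Qin (2026). None of these results covers \eqref{e:W}. Here the signal is serially dependent, the spikes have different orders and non-orthogonal directions, and the noise covariance is restricted only in norm.

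Our proofs start from the classical reduction of outliers to an $r\times r$ equation (Paul (2007), Benaych-Georges and Nadakuditi (2012)). A triangular change of coordinates removes the explosive terms from this equation. The main step is then to show that the noise enters it through quantities that are deterministic up to $\oP(n_{a,j}^{-1/2})$. We obtain this from a second-order Efron--Stein argument. It uses four moments and needs neither a limiting spectral distribution nor a local law.

The paper is organized as follows. Section \ref{s:framework} gives the assumptions, Section \ref{s:main} the results and Section \ref{s:examples} the examples. The proofs are in Section \ref{s:proofs}, and Section \ref{s:conclusion} lists what remains open. Auxiliary statements are proved in the appendix.

\section{Framework}\label{s:framework}

\subsection{Notation}
The eigenvalues of a symmetric matrix $\M$ are $\lambda_1(\M)\le\lambda_2(\M)\le\cdots$. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\preceq$ for the semidefinite order. The positive constants $c,C$ do not depend on $n$ and may change from line to line. ``W.h.p.'' means with probability tending to one. The function $\sgn$ takes the values $-1,0,1$.

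\subsection{Measurements}
As in ABDW, the scaling matrix of $X$ is diagonalizable with real eigenvalues. After absorbing its eigenvectors into $\mathbf P$, it equals $\mathbf h=\diag(h_1,\dots,h_r)$, where $-1/2<h_1\le\dots\le h_r$. The number $r$, the exponents and a finite set of octaves $j$ are fixed. Everything else may depend on $n$. We follow ABDW in discarding border coefficients and treating $n_{a,j}$ as an integer.

When a pair $(q,j)$ is fixed we drop it from the notation, and we write
\[
N=n_{a,j},\qquad\theta=a^{2h_q+1},\qquad\lambda=\lambda_{q,j},\qquad\bar\lambda=\bar\lambda_{q,j},\qquad\mu=\text{a median of }\lambda .
\]
Up to constants, the three thresholds of the Introduction are $\sqrt N\theta$, $N\theta$ and $N\theta^2$.

\subsection{Wavelet random matrices and assumptions}
Collect the wavelet coefficients of $X$ and $Z$ as the columns of
\[
\X=N^{-1/2}a^{-(\hh)}\big(D_X(a2^j,k)\big)_{k\le N},\qquad\Z=N^{-1/2}\big(D_Z(a2^j,k)\big)_{k\le N}.
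\]
Then $\W=\Y\Y^*$ with $\Y=\mathbf Pa^{\hh}\X+\Z$. Put $\Bh=\X\X^*$, $\B_a=\E\Bh$ and $\W_Z=\Z\Z^*$.

\medskip\noindent{\sc Assumption $(B1)$}: $a\to\infty$, $n/a\to\infty$, $p\ge r$, and $\mathbf P^*\mathbf P\to\mathbf A\succ0$.

\medskip\noindent{\sc Assumption $(B2)$}: $\B_a\to\B=\B(2^j)\succ0$. Jointly over the octaves, $\sqrt N(\Bh-\B_a)$ converges in law to a centered Gaussian family $(\mathbf N_j)$.

\medskip\noindent{\sc Assumption $(B3)$}: Signal and noise are independent. Each is driven by countably many independent innovations $\eps_\iota$, common to all octaves, with $\E\eps_\iota=0$, $\E\eps_\iota^2=1$ and $\E\eps_\iota^4\le C$. Namely, each of $\sqrt N\X$ and $\sqrt N\Z$ has the form $\sum_\iota\eps_\iota\Phi_\iota$, with deterministic matrices $\Phi_\iota$ such that
\begin{equation}\label{e:bessel}
\sum_\iota\langle\Phi_\iota,\M\rangle^2\le C\|\M\|_F^2\ \text{ for all }\M,\qquad\delta_n:=\sup_\iota\|\Phi_\iota\|_F\to0 .
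\end{equation}

\noindent{\sc Assumption $(B4)$}: For large $n$, $N\,\E\langle\X,\M\rangle^2\ge c\|\M\|_F^2$ for all $\M$.

\medskip\noindent{\sc Assumption $(B5)$}: For large $n$, $\tr\E\W_Z\ge cp$.

\medskip
Assumptions $(B1)$ and $(B2)$ follow from those of ABDW. Assumption $(B3)$ replaces their hypothesis that $\|\W_Z\|$ and $\|\E\W_Z\|$ are bounded. In \eqref{e:bessel}, the first condition bounds the covariance operator of the whole array, and the second reflects the averaging performed by a wavelet at large scales. Assumptions $(B4)$ and $(B5)$ express nondegeneracy. Proposition \ref{p:linear} derives $(B2$--$B5)$ from time-domain conditions.

\section{Main results}\label{s:main}

\subsection{Asymptotic behavior of wavelet eigenvalues}

Fix $(q,j)$. Split $\{1,\dots,r\}$ into blocks $1,2,3$ according to whether $h_i<h_q$, $h_i=h_q$ or $h_i>h_q$. Let $r_1,r_2,r_3$ be their sizes and put $\ell=q-r_1$. Empty blocks are omitted. Let $\R$ be the \emph{lower} triangular matrix with positive diagonal such that $\R^*\R=\mathbf A$. Define
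\begin{equation}\label{e:Lambda}
\V=\begin{pmatrix}\mathbf 0\\ \I\\ -\B_{33}^{-1}\B_{32}\end{pmatrix}\R_{22}^*,\qquad
\Lambda=\V^*\B\V=\R_{22}(\B_{22}-\B_{23}\B_{33}^{-1}\B_{32})\R_{22}^*,
\end{equation}
and $\xi=\xi_q(2^j)=\lambda_\ell(\Lambda)>0$. We describe fluctuations through the expansion
\begin{equation}\label{e:E}
\frac\lambda\theta=\lambda_\ell\big(\T_n+\V^*(\Bh-\B_a)\V\big)+\oP(N^{-1/2}),\qquad\T_n\to\Lambda\ \text{ deterministic and symmetric}.
\end{equation}
We call $\xi$ \emph{simple} if it is a simple eigenvalue of $\Lambda$, and then let $\mathbf e$ be a corresponding unit eigenvector. Theorem 3.2 of ABDW assumes that all $\xi_q$ are simple. In the simple case, \eqref{e:E}, $(B2)$ and first-order perturbation theory give, with $\rho_n=\theta\lambda_\ell(\T_n)$,
\begin{equation}\label{e:normal}
\sqrt N(\log\lambda-\log\rho_n)\stackrel d\longrightarrow\xi^{-1}\mathbf e^*\V^*\mathbf N_j\V\mathbf e .
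\end{equation}
This holds jointly over all simple pairs $(q,j)$ satisfying \eqref{e:E}. The limit has the unique median $0$, so $\rho_n$ can be replaced by $\mu$. Without simplicity, \eqref{e:E} shows that $\sqrt N(\lambda-\rho_n)/\theta$ is asymptotically distributed as
\[
\lambda_\ell\big(\sqrt N(\T_n-\lambda_\ell(\T_n)\I)+\V^*\mathbf N_j\V\big),
\]
a type of limit familiar from Anderson (1963).

The first theorem allows arbitrary dependence between signal and noise.

\begin{theorem}\label{t:general}
Assume $(B1)$ and $(B2)$, and let $\|\W_Z\|=\OP(\nu_n)$ and $\|\E\W_Z\|=O(\nu_n)$.
\begin{itemize}
\item[$(i)$] If $\nu_n=o(\theta)$, then $\lambda/\theta\to\xi$ in probability.
\item[$(ii)$] If $\nu_n=o(\theta/N)$, then \eqref{e:E} holds with $\theta\lambda_\ell(\T_n)=\bar\lambda$.
\end{itemize}
\end{theorem}

For $\nu_n=1$, this contains \eqref{e:lln} and \eqref{e:clt} with \eqref{e:old} replaced by $n/a^{2h_q+2}\to0$. Note that $2h_q+2>h_1+3/2$. Example \ref{x:sharp} shows that nothing better is possible without further assumptions.

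The second theorem shows that, for linear processes, the fluctuations are those of the noiseless model whenever the law of large numbers holds.

\begin{theorem}\label{t:main}
Assume $(B1$--$B3)$. Then the $p-r$ smallest eigenvalues of $\W$ are at most $\|\W_Z\|=\OP(1+p/N)$.
\begin{itemize}
\item[$(i)$] If $p=o(N\theta)$, then $\lambda/\theta\to\xi$ in probability and \eqref{e:E} holds. In particular, if $p=o(na^{2h_1})$ and all $\xi_q$ are simple, then \eqref{e:normal} holds jointly in $q$ and $j$ with $\rho_n=\mu$.
\item[$(ii)$] Assume also $(B4)$ and $(B5)$. Along any subsequence on which $p/(N\theta)$ is bounded away from zero, $\lambda\ge(\xi+c)\theta$ w.h.p. Hence \eqref{e:lln} holds if and only if $p=o(N\theta)$.
\end{itemize}
\end{theorem}

Next we compare $\lambda$ with $\bar\lambda$. Let $\Theta_n=\E[\X\Z^*\Z\X^*]$. By \eqref{e:Gamma} below, $\Theta_n\preceq C(p/N)\I$ under $(B3)$, and $\Theta_n\succeq c(p/N)\I$ under $(B3$--$B5)$.

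\begin{theorem}\label{t:bias}
Assume $(B1$--$B3)$.
\begin{itemize}
\item[$(i)$] If $p=o(N\theta)$, there are deterministic symmetric $\overline\T_n\to\Lambda$ with $\theta\lambda_\ell(\overline\T_n)=\bar\lambda$ such that
\[
\frac\lambda\theta=\lambda_\ell\Big(\overline\T_n+\V^*(\Bh-\B_a)\V+\frac{\V^*\Theta_n\V}{\xi\theta}\Big)+\oP\Big(\frac1{\sqrt N}+\frac p{N\theta}\Big).
\]
\item[$(ii)$] Let $\xi$ be simple. If $p=o(\sqrt N\theta)$, then \eqref{e:normal} holds with $\rho_n=\bar\lambda$. Under $(B4)$ and $(B5)$, the condition $p=o(\sqrt N\theta)$ is also necessary for \eqref{e:clt}.
\end{itemize}
\end{theorem}

When $p$ is of order $N\theta$ or more, the noise is no longer negligible. We call $\lambda$ an \emph{outlier} if, for some $c_0>0$ and deterministic $\tau_n\ge0$,
\begin{equation}\label{e:outlier}
\|\W_Z\|\le\tau_n\quad\text{and}\quad\lambda\ge\tau_n+c_0\theta\qquad\text{w.h.p.}
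\end{equation}

\begin{theorem}\label{t:outlier}
Assume $(B1$--$B4)$, and let $\mathcal J$ be a set of pairs $(q,j)$ for which $\lambda$ is an outlier.
\begin{itemize}
\item[$(i)$] Suppose $p=O(N\theta^2)$ for each pair. Then there are symmetric $r_2\times r_2$ matrices $\mathbf D_{n,q,j}$ and $\mathbf N_{n,q,j}$ such that the bounded Lipschitz distance between the laws of
\[
\big(\sqrt N(\lambda-\mu)/\theta\big)_{(q,j)\in\mathcal J}\qquad\text{and}\qquad\big(\lambda_\ell(\mathbf D_{n,q,j}+\mathbf N_{n,q,j})\big)_{(q,j)\in\mathcal J}
\]
tends to zero. The $\mathbf D_{n,q,j}$ are deterministic, with $\lambda_\ell(\mathbf D_{n,q,j})=O(1)$. The $\mathbf N_{n,q,j}$ are centered and jointly Gaussian, with $c\|\Om\|_F^2\le\Var\langle\Om,\mathbf N_{n,q,j}\rangle\le C\|\Om\|_F^2$ for symmetric $\Om$. If $r_2=1$, one can take $\mathbf D_{n,q,j}=0$, so that
\[
\frac{\sqrt N(\lambda-\mu)}{\sigma_n\theta}\stackrel d\longrightarrow\mathcal N(0,1)\qquad\text{for some deterministic }\sigma_n\in[c,C].
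\]
\item[$(ii)$] If $\Z$ is Gaussian and also satisfies the inequality in $(B4)$, then $p=O(N\theta^2)$ holds automatically for each pair in $\mathcal J$.
\end{itemize}
\end{theorem}

\subsection{Consequences for statistical inference}
For the processes of Proposition \ref{p:linear}, formula \eqref{e:Lambda} gives $\xi_q(2^j)=2^{j(2h_q+1)}\xi_q(1)$. Take weights with $\sum_jw_j=0$ and $\sum_jjw_j=1$. By Theorem \ref{t:main}, the regression estimator $\frac12(\sum_jw_j\log_2\lambda_{q,j}-1)$ of Abry et al.\ (2023) is consistent for $h_q$ as soon as $p=o(na^{2h_q})$. If $\xi$ is simple, it is then also asymptotically normal, with the noiseless variance, around the same regression computed from the medians. So in this range the noise affects only the bias. We do not claim that the estimator can be centered at $h_q$ itself.

\section{Examples}\label{s:examples}

\subsection{Gaussian and non-Gaussian linear processes}
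We use the wavelets of Appendix \ref{s:mra}, with $N_\psi$ vanishing moments. Call a process \emph{linear with transfer function} $\mathcal F$ if its difference of order $N_\psi$ is a moving average $\sum_s\mathbf w(t-s)\boldsymbol\eps(s)$ whose real, square-summable matrix coefficients satisfy $\sum_s\mathbf w(s)e^{-\ii sx}=(1-e^{-\ii x})^{N_\psi}\mathcal F(x)$. The entries of the vectors $\boldsymbol\eps(s)$ are innovations as in $(B3)$.

\begin{proposition}\label{p:linear}
Assume $(B1)$ and $N_\psi\ge h_r+1/2$. Let $X$ and $Z$ be independent and linear, with $\mathcal F_X$ not depending on $n$ and $\sup_{n,x}\|\mathcal F_Z(x)\|<\infty$. Suppose that
\[
\Omega(x):=|x|^{\hh}\mathcal F_X(x)\overline{\mathcal F_X(x)}{}^*|x|^{\hh}
\]
is bounded on $[-\pi,\pi]$ and tends, as $x\downarrow0$, to a matrix $\Omega$ with $\Re\Omega\succ0$. Then $(B2)$ and $(B3)$ hold, and
\begin{equation}\label{e:Bformula}
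\B(2^j)=\frac1\pi\int_0^\infty|\widehat\psi(x)|^2(2^j/x)^{\hh}\,(\Re\Omega)\,(2^j/x)^{\hh}dx .
\end{equation}
Moreover, $(B4)$ holds if $\Omega\succ0$, and $(B5)$ holds if $\inf_x\|\mathcal F_Z(x)\|_F^2\ge cp$.
\end{proposition}

No lower bound on the growth of $a$ is required. The proposition covers ARMA-type noise with uniformly summable coefficients and linear fractional signals. It also covers operator fractional Brownian motion with exponents in $(0,1)$. Indeed, the generalized spectral density of that process is $\mathfrak g(x)=x^{-(\hh)}\Omega_0x^{-(\hh)}=\overline{\mathfrak g(-x)}$ for $x>0$ (Didier and Pipiras (2011)). Sampling replaces it by $\sum_m\mathfrak g(x+2\pi m)$, so $\Omega=2\pi\Omega_0$.

\subsection{Sharpness and outliers}

\begin{example}\label{x:sharp}
Let $r=1$ and $\|\mathbf P\|=1$, let $X$ be a fractional Brownian motion, and put $Z=\varsigma\theta^{-1/2}\mathbf PX$ with an independent uniform sign $\varsigma$. Signal and noise are uncorrelated and $\|\W_Z\|=\Bh$. So all assumptions of ABDW other than \eqref{e:old} hold. Here $\lambda=(1+\varsigma\theta^{-1/2})^2\theta\Bh$ and $\bar\lambda=(1+\theta^{-1})\theta\B_a$, whence
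\[
\sqrt N(\log\lambda-\log\bar\lambda)=\sqrt N\log(\Bh/\B_a)+(2\varsigma+o(1))\sqrt{N/\theta}.
\]
The two terms are independent. Thus the limit is Gaussian only if $N/\theta\to0$, that is, only if $n/a^{2h_1+2}\to0$.
\end{example}

The next two examples assume $(B1$--$B4)$ and use the matrices $\K$ and $\M(x)$ and the Schur complement $\Sc$ of Section \ref{s:reduction}. Put $\gamma=p/N$.

\begin{example}
Let $Z$ be standard Gaussian white noise, so that $\sqrt N\Z$ has independent standard entries, and let $\sqrt\gamma/\theta\to\omega\in(0,\infty)$. The spectral distribution of $(\K-\gamma\I)/\sqrt\gamma$ tends to the semicircle law on $[-2,2]$ (Bai and Yin (1988)). Together with the standard bound $\|\Z\|\le1+\sqrt\gamma+\OP(N^{-1/2})$, this gives $\|\W_Z\|=\gamma+(2\omega+\oP(1))\theta$. Since $\K$ is rotationally invariant, for $y>2\omega$,
\[
\Sc\big(\M(\gamma+y\theta)\big)\stackrel\Pp\longrightarrow\frac{2\Lambda}{y+\sqrt{y^2-4\omega^2}}-\I .
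\]
By Lemma \ref{l:sign}, $\lambda$ is an outlier if and only if $\xi>\omega$, and then $(\lambda-\gamma)/\theta\to\xi+\omega^2/\xi$ in probability. So the order $N\theta^2$ in Theorem \ref{t:outlier} is attained.
\end{example}

\begin{example}
Let the rows of $\sqrt N\Z$ be independent and Gaussian, with a common Toeplitz covariance whose symbol converges uniformly to a Lipschitz function $f$. Let $\gamma/\theta\to\omega\in(0,\infty)$. By \eqref{e:net}, both $\Z^*\Z/\theta$ and $\K/\theta$ are within $\oP(1)$ in norm of the Toeplitz matrix with symbol $\omega f$. For $x=(\omega\max f+\eta)\theta$ with $\eta>0$, Szeg\H{o}'s theorem gives
\[
\frac\theta N\tr(x\I-\K)^{-1}\stackrel\Pp\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi\frac{dt}{\eta+\omega(\max f-f(t))}.
\]
The integral diverges as $\eta\downarrow0$. By \eqref{e:X} and \eqref{e:Gamma}, $\Sc(\M(x))\succ0$ w.h.p.\ for small $\eta$. Hence $\lambda$ is an outlier for \emph{every} $\omega$.
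\end{example}

\section{Proofs of the main results}\label{s:proofs}

We first reduce $\lambda$ to the root of an $r_2\times r_2$ equation and linearize that equation. Each theorem then follows by expanding one random matrix of fixed size at one deterministic point.

\subsection{Reduction to fixed dimension}\label{s:reduction}

Orthonormalize the columns of $\mathbf P$ from the last to the first. This gives $\mathbf P=\Q\R_n$, where $\Q^*\Q=\I$ and $\R_n\to\R$ is lower triangular. Put
\[
\Pi=\I-\Q\Q^*,\qquad\K=\Z^*\Pi\Z,\qquad\mathbf S=\Q^*\Y,\qquad\text{so that}\quad\Y^*\Y=\mathbf S^*\mathbf S+\K,\quad\|\K\|\le\|\W_Z\| .
\]
Let $\Delta=\diag(a^{\max(h_i,h_q)+1/2})_{i\le r}$ and define
\[
\Cm_n=\Delta^{-1}\R_na^{\hh},\qquad\Um=\Delta^{-1}\Q^*\Z,\qquad\St=\Delta^{-1}\mathbf S=\Cm_n\X+\Um,\qquad\J_n=\theta\Delta^{-2}.
\]
Entry $(i,k)$ of $\Cm_n$ is $(\R_n)_{ik}a^{h_k-\max(h_i,h_q)}$, and it vanishes for $k>i$. Therefore
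\[
\Cm_n\to\Cm=\diag(\mathbf 0,\R_{22},\Cm_{33}),\qquad\J_n\to\J=\diag(\I,\I,\mathbf 0),
\]
with $\Cm_{33}$ invertible. Blocks $1$ and $2$ of $\J_n$ equal $\I$ for all $n$. Also $\|\Um\|_F\le\theta^{-1/2}\|\Q^*\Z\|_F$.

Let the index $o$ denote the union of blocks $1$ and $3$. For a symmetric $r\times r$ matrix $\M$ with $\M_{oo}$ invertible, put $\Sc(\M)=\M_{22}-\M_{2o}\M_{oo}^{-1}\M_{o2}$. This map is smooth. Its differential is $\mathbf E\mapsto\mathcal V(\M)^*\mathbf E\,\mathcal V(\M)$, where the $r\times r_2$ matrix $\mathcal V(\M)$ has block $2$ equal to $\I$ and block $o$ equal to $-\M_{oo}^{-1}\M_{o2}$. For $x>\|\K\|$, set
\[
\M(x)=\theta\,\St(x\I-\K)^{-1}\St^*-\J_n .
\]

\begin{lemma}\label{l:sign}
For $x>\|\K\|$, the matrices $\W-x\I$ and $\M(x)$ have the same numbers of positive and of zero eigenvalues. If $\M(x)_{oo}$ is invertible with exactly $r_3$ positive eigenvalues, then $\sgn(\lambda-x)=\sgn\lambda_\ell(\Sc(\M(x)))$.
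\end{lemma}
\begin{proof}
Let $\F=\mathbf S(x\I-\K)^{-1/2}$. Then $\Y^*\Y-x\I$ is congruent to $\F^*\F-\I$, and $\M(x)$ is congruent to $\F\F^*-\I$. The products $\F^*\F$ and $\F\F^*$ share their nonzero eigenvalues, as do $\Y^*\Y$ and $\W$. This gives the first claim. The second follows because $\M(x)$ is congruent to $\diag(\M(x)_{oo},\Sc(\M(x)))$, and $\lambda$ has rank $r-q+1=r_3+(r_2-\ell+1)$ from the top.
\end{proof}

\begin{lemma}\label{l:lin}
Let $\widehat u_n$ be random variables, $\mathcal T_n(u)$ random symmetric matrices, and $\Lm_n$ deterministic with $c\I\preceq\Lm_n\preceq C\I$. Suppose that, for every random sequence $u_n=\oP(1)$,
\[
\sgn(\widehat u_n-u_n)=\sgn\lambda_\ell(\mathcal T_n(u_n))\ \text{ w.h.p.},\qquad\mathcal T_n(u_n)=\mathcal T_n(0)-u_n(\Lm_n+\oP(1)).
\]
Suppose that $v_n:=\lambda_\ell(\Lm_n^{-1/2}\mathcal T_n(0)\Lm_n^{-1/2})=d_n+\OP(\eta_n)$, with $d_n$ and $0<\eta_n\to0$ deterministic. If $d_n=0$, or if $0$ is a median of $\widehat u_n$, then $d_n=O(\eta_n)$ and $\widehat u_n=v_n+\oP(\eta_n)$.
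\end{lemma}
\begin{proof}
Congruence preserves the sign of $\lambda_\ell$, so $\sgn\widehat u_n=\sgn v_n$ w.h.p. If $|d_n|/\eta_n\to\infty$ along a subsequence, then $\sgn\widehat u_n=\sgn d_n\ne0$ w.h.p., and $0$ is not a median. Hence $d_n=O(\eta_n)$ and $v_n=\OP(\eta_n)$. Fix $t>0$ and take $u_n=(1\pm t)v_n$. By Weyl's inequality,
\[
\lambda_\ell(\Lm_n^{-1/2}\mathcal T_n(u_n)\Lm_n^{-1/2})=v_n(\mp t+\oP(1)).
\]
So $\widehat u_n$ lies between $(1-t)v_n$ and $(1+t)v_n$ w.h.p.
\end{proof}

We now specialize to negligible noise. Put $\Psi=\Cm\B\Cm^*$ and
\[
\widehat\Psi(y)=\St\big(\I-\K/(\theta y)\big)^{-1}\St^*,\qquad\text{so that}\quad\widehat\Psi(y)-y\J_n=y\M(\theta y).
\]
For $y>0$, the matrix $(\Psi-y\J)_{oo}=\diag(-y\I,\Cm_{33}\B_{33}\Cm_{33}^*)$ has the inertia required in Lemma \ref{l:sign}. A direct computation shows that $\mathcal V:=\mathcal V(\Psi-y\J)$ does not depend on $y$, and that
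\begin{equation}\label{e:limits}
\Sc(\Psi-y\J)=\Lambda-y\I,\qquad\Cm^*\mathcal V=\V,\qquad\mathcal V^*\J\mathcal V=\I .
\end{equation}

\begin{proposition}\label{p:small}
Assume $(B1)$, $\Bh\to\B\succ0$ in probability, and $\|\W_Z\|=\oP(\theta)$. Then $\lambda/\theta\to\xi$ in probability. Further, let $y_n\to\xi$, $0<\eta_n\to0$ and symmetric $\Psi_n$ be deterministic, and put
\[
\mathbf E_n=\widehat\Psi(y_n)-\Psi_n,\qquad\T_n=y_n\I+\Sc(\Psi_n-y_n\J_n).
\]
Suppose that $\mathbf E_n=\OP(\eta_n)$, and that either $\lambda_\ell(\T_n)=y_n$ or $\theta y_n=\mu$. Then $\T_n\to\Lambda$ and
\[
\lambda/\theta=\lambda_\ell(\T_n+\mathcal V^*\mathbf E_n\mathcal V)+\oP(\eta_n).
\]
\end{proposition}
\begin{proof}
Both $\Um$ and $\K/\theta$ are $\oP(1)$. So $\widehat\Psi\to\Psi$ and $\widehat\Psi'\to\mathbf 0$ in probability, uniformly on compact subsets of $(0,\infty)$. By Lemma \ref{l:sign} and \eqref{e:limits}, $\sgn(\lambda/\theta-y)=\sgn(\xi-y)$ w.h.p.\ for each positive $y\ne\xi$. This proves the first claim.

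Next, $\Psi_n\to\Psi$, so $\T_n\to\Lambda$. Put $\mathcal T_n(u)=\Sc(\widehat\Psi(y_n+u)-(y_n+u)\J_n)$. By \eqref{e:limits}, its derivative tends to $-\I$ in probability, uniformly near $u=0$. Moreover,
\[
\mathcal T_n(0)=\T_n-y_n\I+\mathcal V^*\mathbf E_n\mathcal V+\oP(\eta_n).
\]
Apply Lemma \ref{l:lin} with $\widehat u_n=\lambda/\theta-y_n$, $\Lm_n=\I$ and $d_n=\lambda_\ell(\T_n)-y_n$.
\end{proof}

The same algebra applies to $\E\W$. With $\widehat\F=\Pi\Z\St^*$ and $\widehat\Om=\Pi\W_Z\Pi$, we have
\begin{equation}\label{e:gram}
\widehat\Psi(y)=\St\St^*+\widehat\F^*(\theta y\I-\widehat\Om)^{-1}\widehat\F .
\end{equation}
Replace $\binom\X\Z$ by a deterministic square root of $\E\binom\X\Z\binom\X\Z^*$. This replaces $\W$, $\Bh$, $\W_Z$, $\St\St^*$, $\widehat\F$ and $\widehat\Om$ by their expectations. Let $\overline\Psi(y)$ be the resulting version of \eqref{e:gram}. The number of columns played no role above. So, if $\|\E\W_Z\|=o(\theta)$, Proposition \ref{p:small} and Lemma \ref{l:sign} give
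\begin{equation}\label{e:pop}
\bar y_n:=\bar\lambda/\theta\to\xi,\qquad\lambda_\ell(\overline\T_n)=\bar y_n\quad\text{for}\quad\overline\T_n:=\bar y_n\I+\Sc(\overline\Psi(\bar y_n)-\bar y_n\J_n).
\end{equation}

\subsection{Proving Theorem \ref{t:general}}
Part $(i)$ is contained in Proposition \ref{p:small}. For $(ii)$, let $\lambda^0$ and $\bar\lambda^0$ be the values of $\lambda$ and $\bar\lambda$ when $\Z$ is replaced by $\mathbf 0$. In that case $\widehat\Psi-\overline\Psi=\Cm_n(\Bh-\B_a)\Cm_n^*$. By Proposition \ref{p:small}, \eqref{e:limits} and \eqref{e:pop}, $\lambda^0$ satisfies \eqref{e:E} with $\theta\lambda_\ell(\T_n)=\bar\lambda^0$. Weyl's inequality for singular values, applied to $\Y$ and to its deterministic version, gives
\begin{equation}\label{e:weyl}
|\lambda^{1/2}-(\lambda^0)^{1/2}|\le\|\W_Z\|^{1/2},\qquad|\bar\lambda^{1/2}-(\bar\lambda^0)^{1/2}|\le\|\E\W_Z\|^{1/2}.
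\end{equation}
Hence $\lambda-\lambda^0$ and $\bar\lambda-\bar\lambda^0$ are $\oP(\theta N^{-1/2})$. It remains to add $\theta^{-1}(\bar\lambda-\bar\lambda^0)\I$ to $\T_n$. \qed

\subsection{Proving Theorem \ref{t:main}}
From now on $(B3)$ is in force. For a symmetric matrix $\mathcal A$, the fourth moment bound gives $\Var(\boldsymbol\eps^*\mathcal A\boldsymbol\eps)\le C\|\mathcal A\|_F^2$. By \eqref{e:bessel}, the same bound holds for quadratic forms in the entries of $\sqrt N\X$ or $\sqrt N\Z$.

For a deterministic symmetric $N\times N$ matrix $\M$, put $\Gamma(\M)=\E\X\M\X^*$. Each entry of $\Gamma(\M)$ has the form $N^{-1}\tr(\M\M_1)$ with $\|\M_1\|\le C$. For deterministic $\F$ with $N$ columns, we have
\begin{gather}
\E\|\X\M\X^*-\Gamma(\M)\|^2\le C\|\M\|^2/N,\qquad\E\|\X\F^*\|_F^2\le C\|\F\|_F^2/N,\label{e:X}\\
cN^{-1}(\tr\M)\I\preceq\Gamma(\M)\preceq CN^{-1}(\tr\M)\I\qquad\text{if }\M\succeq0,\label{e:Gamma}
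\end{gather}
where the lower bound requires $(B4)$. By independence, these bounds apply conditionally on the noise when $\M$ and $\F$ are functions of the noise. Likewise, for deterministic unit vectors $u,v$ and deterministic $\M_1$,
\begin{equation}\label{e:Z}
\|\E\W_Z\|\le C,\qquad\Var(u^*\W_Zv)\le C/N,\qquad\Var\tr(\Z^*\Z\M_1)\le C\|\M_1\|^2p/N .
\end{equation}
In particular, $\E\|\Q^*\Z\|_F^2\le C$ and $\E\|\Um\|_F^2\le C/\theta$. Lemma \ref{l:norm} gives $\|\W_Z\|=\OP(1+p/N)$. Compare $\X\K\X^*$ successively with $\Gamma(\K)$, $\Gamma(\Z^*\Z)$ and $\Theta_n=\Gamma(\E\Z^*\Z)$. By \eqref{e:X}, \eqref{e:Gamma} and \eqref{e:Z} in turn,
\begin{equation}\label{e:XKX}
\X\K\X^*=\Theta_n+\OP\big((1+p/N)N^{-1/2}\big).
\end{equation}

The next proposition is the main probabilistic step, and it is proved in Appendix \ref{s:aux}. Given $c_0>0$, fix a smooth function $g$ with $g(t)=-1/t$ for $t\le-c_0$ and $g(t)=0$ for $t\ge0$. For deterministic $x_n$, put
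\[
\K'=(\K-x_n\I)/\theta,\qquad\G=g(\K').
\]
Then $\|\G\|\le C$ always, and $\G=\theta(x_n\I-\K)^{-1}$ whenever $\|\K\|\le x_n-c_0\theta$.

\begin{proposition}\label{p:conc}
Suppose $p=O(N\theta^2)$ and $c_0\theta\le x_n\le C\theta^2$. For deterministic matrices $\M_1,\M_2$ and vectors $u$ of bounded norm,
\[
\Var\tr(\G\M_1)=O(1),\qquad\Var\tr(\G\M_1\widetilde\G\M_2)=O(1),\qquad\Var(u^*\Z\G\Z^*u)=o(\theta^2/N).
\]
Here $\widetilde\G$ is either $\G$ or the analogous matrix for another pair $(q,j)$ satisfying the hypotheses.
\end{proposition}

Under these hypotheses, $\Gamma(\G)$ is within $\OP(1/N)$ of its mean. By polarization, $\Um\G\Um^*$ is within $\oP(N^{-1/2})$ of its mean. By \eqref{e:X}, the centered matrix $\X\G\Um^*$ is $\oP(N^{-1/2})$. Therefore
\begin{equation}\label{e:key}
\St\G\St^*=\E[\St\G\St^*]+\Cm_n\mathcal E_n\Cm_n^*+\oP(N^{-1/2}),\qquad\mathcal E_n:=\X\G\X^*-\Gamma(\G)=\OP(N^{-1/2}).
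\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
On the $(p-r)$-dimensional range of $\Pi$, the quadratic forms of $\W$ and $\W_Z$ agree. The Courant--Fischer principle and Lemma \ref{l:norm} give the opening claim.

$(i)$ We have $\|\W_Z\|=\oP(\theta)$. So $\lambda/\theta\to\xi$ in probability, and $y_n:=\mu/\theta\to\xi$. Take $x_n=\mu$ and $c_0=\xi/2$. Then $\widehat\Psi(y_n)=y_n\St\G\St^*$ w.h.p., and $\|y_n\G-\I\|=\oP(1)$. Applying \eqref{e:X} to $y_n\G-\I$ gives $y_n\mathcal E_n=\Bh-\B_a+\oP(N^{-1/2})$. With $\Psi_n=y_n\E[\St\G\St^*]$, relation \eqref{e:key} becomes
\[
\widehat\Psi(y_n)-\Psi_n=\Cm_n(\Bh-\B_a)\Cm_n^*+\oP(N^{-1/2}).
\]
Proposition \ref{p:small} and \eqref{e:limits} now yield \eqref{e:E}.

$(ii)$ Along the subsequence $p/N\to\infty$, so \eqref{e:XKX} gives $\X\K\X^*\succeq c(p/N)\I$ w.h.p. Let $v$ be any unit vector in the span of the top $r-q+1$ right singular vectors of $\mathbf Pa^{\hh}\X$. Then $v=\X^*w$ with $\|w\|^2\ge1/\|\Bh\|$. So, w.h.p.\ and for all such $v$, we have $v^*\K v\ge cp/N\ge c\theta$. Also $\|\mathbf Sv\|\ge(\lambda^0)^{1/2}-\|\Q^*\Z\|$. Thus $\|\Y v\|^2\ge(\xi+c-\oP(1))\theta$ uniformly in $v$, and the Courant--Fischer principle applies.
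\end{proof}

\subsection{Proving Theorem \ref{t:bias}}
$(i)$ Let $\eta_n=N^{-1/2}+p/(N\theta)$. We compare the random and deterministic versions of \eqref{e:gram} at $\theta y=\bar\lambda$. By \eqref{e:X} and \eqref{e:Z},
\[
\St\St^*-\E\St\St^*=\Cm_n(\Bh-\B_a)\Cm_n^*+\oP(N^{-1/2}).
\]
Put $\F=\E\widehat\F=\Pi(\E\W_Z)\Q\Delta^{-1}$, $\Om=\E\widehat\Om$ and $\mathcal U=(\bar\lambda\I-\Om)^{-1}\F$. The $p\times r$ matrix $\mathcal U$ is deterministic and $\|\mathcal U\|\to0$. Let
\[
\Xi=\widehat\F-\F+(\widehat\Om-\Om)\mathcal U=\Pi\Z\X^*\Cm_n^*+\Pi(\W_Z-\E\W_Z)(\Q\Delta^{-1}+\Pi\mathcal U).
\]
Substituting $\widehat\F=\Xi+(\bar\lambda\I-\widehat\Om)\mathcal U$ gives the exact identity
\begin{align*}
\widehat\F^*(\bar\lambda\I-\widehat\Om)^{-1}\widehat\F-\F^*(\bar\lambda\I-\Om)^{-1}\F
={}&\Xi^*(\bar\lambda\I-\widehat\Om)^{-1}\Xi\\
&+\mathcal U^*(\widehat\F-\F)+(\widehat\F-\F)^*\mathcal U+\mathcal U^*(\widehat\Om-\Om)\mathcal U .
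\end{align*}
The last three terms test $\Z\X^*$ and $\W_Z-\E\W_Z$ against boundedly many deterministic vectors, and each contains a factor $\mathcal U$. So they are $\oP(N^{-1/2})$ by \eqref{e:X} and \eqref{e:Z}. Summing the same bounds over a basis of $\bbR^p$ shows that the two terms in the last expression for $\Xi$ have Frobenius norms $\OP(\sqrt{p/N})$ and $\oP(\sqrt{p/N})$. Since $\|\widehat\Om\|=\oP(\bar\lambda)$, relation \eqref{e:XKX} gives
\[
\Xi^*(\bar\lambda\I-\widehat\Om)^{-1}\Xi=\bar\lambda^{-1}\Cm_n\X\K\X^*\Cm_n^*+\oP(\eta_n)=(\xi\theta)^{-1}\Cm_n\Theta_n\Cm_n^*+\oP(\eta_n).
\]
Now apply Proposition \ref{p:small} with $y_n=\bar y_n$ and $\Psi_n=\overline\Psi(\bar y_n)$, using \eqref{e:pop}.

$(ii)$ If $p=o(N\theta)$ and $\xi$ is simple, part $(i)$ gives
\[
\log\lambda-\log\bar\lambda=\xi^{-1}\mathbf e^*\V^*(\Bh-\B_a)\V\mathbf e+\frac{\mathbf e^*\V^*\Theta_n\V\mathbf e}{\xi^2\theta}+\oP(\eta_n).
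\]
This proves sufficiency. For necessity, suppose that $p/(\sqrt N\theta)$ is bounded away from zero along a subsequence. If $p=o(N\theta)$ along it, the second term is at least $cp/(N\theta)$. Along a further subsequence, $\sqrt N(\log\lambda-\log\bar\lambda)$ then either has a Gaussian limit with positive mean or tends to $+\infty$. Otherwise, Theorem \ref{t:main}$(ii)$ and \eqref{e:pop} show that it tends to $+\infty$ along a further subsequence. \qed

\subsection{Proving Theorem \ref{t:outlier}}
Fix a pair in $\mathcal J$, and take $x_n=\mu$ and $c_0$ as in \eqref{e:outlier}. For large $n$ we have $\mu\ge\tau_n+c_0\theta$. So, w.h.p., $\G=\theta(\mu\I-\K)^{-1}$ and $\M(\mu)=\St\G\St^*-\J_n$.

\medskip\noindent\textbf{(a) A lower bound on the trace.}
The event $\{\lambda\ge\mu\}$ has probability at least $1/2$. On it, $\M(\mu)$ has more than $r_3$ nonnegative eigenvalues by Lemma \ref{l:sign}. So $v^*\M(\mu)v\ge0$ for some unit vector $v$ supported on blocks $1$ and $2$, and hence $\|\St\G\St^*\|\ge1$. On the other hand, $\|\St\G\St^*\|\le CN^{-1}\tr\G+\oP(1)$ by \eqref{e:X} and \eqref{e:Gamma}. Thus, for any $p$ and large $n$,
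\begin{equation}\label{e:trace}
\Pp(\tr\G\ge cN)\ge1/3 .
\end{equation}

\noindent\textbf{(b) Linearization.}
Let $p=O(N\theta^2)$. By \eqref{e:weyl} and Lemma \ref{l:norm}, $\mu=O(\theta^2)$, so Proposition \ref{p:conc} applies. It upgrades \eqref{e:trace} to $\tr\G\ge cN$ w.h.p. By the Cauchy--Schwarz inequality, $\tr\G^2\ge cN$ w.h.p.\ as well. For $k=1,2$, put $\Gamma_k=\E\Gamma(\G^k)$. The proposition gives $\Gamma(\G^k)-\Gamma_k=\oP(1)$, and then \eqref{e:Gamma} gives $c\I\preceq\Gamma_k\preceq C\I$ for large $n$.

Let $\overline\M_n=\E[\St\G\St^*]-\J_n=\Cm\Gamma_1\Cm^*-\J+o(1)$. Its $oo$ block is $\diag(-\I,\Cm_{33}(\Gamma_1)_{33}\Cm_{33}^*)+o(1)$. This block has a bounded inverse and the inertia required in Lemma \ref{l:sign}. By \eqref{e:key} and the resolvent identity, for $u_n=\oP(1)$,
\[
\M(\mu)=\overline\M_n+\Cm_n\mathcal E_n\Cm_n^*+\oP(N^{-1/2}),\qquad\M(\mu+\theta u_n)=\M(\mu)-u_n\big(\Cm_n\Gamma_2\Cm_n^*+\oP(1)\big).
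\]
The matrices $\V_n=\Cm_n^*\mathcal V(\overline\M_n)$ are bounded, and their block $2$ tends to $\R_{22}^*$. So $\Lm_n=\V_n^*\Gamma_2\V_n$ satisfies $c\I\preceq\Lm_n\preceq C\I$. Put
\[
\widetilde\V_n=\V_n\Lm_n^{-1/2},\qquad\mathbf D_n=\sqrt N\,\Lm_n^{-1/2}\Sc(\overline\M_n)\Lm_n^{-1/2}.
\]
Lemma \ref{l:lin}, with $\mathcal T_n(u)=\Sc(\M(\mu+\theta u))$ and $\widehat u_n=(\lambda-\mu)/\theta$, gives $\lambda_\ell(\mathbf D_n)=O(1)$ and
\begin{equation}\label{e:rep}
\sqrt N(\lambda-\mu)/\theta=\lambda_\ell\big(\mathbf D_n+\sqrt N\,\widetilde\V_n^*\mathcal E_n\widetilde\V_n\big)+\oP(1).
\end{equation}

\noindent\textbf{(c) Gaussian approximation.}
Let $\Om$ be a fixed symmetric matrix. In terms of the innovations of the signal,
\[
\langle\Om,\sqrt N\,\widetilde\V_n^*\mathcal E_n\widetilde\V_n\rangle=\boldsymbol\eps^*\mathcal A\boldsymbol\eps-\tr\mathcal A,\qquad\mathcal A_{\iota\iota'}=N^{-1/2}\tr(\widetilde\V_n\Om\widetilde\V_n^*\Phi_\iota\G\Phi_{\iota'}^*).
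\]
By \eqref{e:bessel}, $\sum_\iota\|\Phi_\iota\|_F^2\le CrN$, and
\begin{equation}\label{e:Abounds}
\|\mathcal A\|\le CN^{-1/2},\qquad\sum_\iota\mathcal A_{\iota\iota}^2\le\frac CN\sum_\iota\|\Phi_\iota\|_F^4\le C\delta_n^2 .
\end{equation}
The same bounds hold for a sum of such forms over $\mathcal J$, with one matrix $\Om$ for each pair. For this sum, $\|\mathcal A\|_F^2$ is a linear combination, with bounded coefficients, of boundedly many terms $N^{-1}\tr(\G\M_1\widetilde\G\M_2)$. Here $\M_1,\M_2$ are cross-covariance matrices of rows of the arrays $\sqrt N\X$, so they have bounded norms. By Proposition \ref{p:conc}, $\|\mathcal A\|_F^2=\E\|\mathcal A\|_F^2+\oP(1)$.

The quantity $2\E\|\mathcal A\|_F^2$ is a bounded nonnegative quadratic form in the matrices $\Om$. Let $(\mathbf N_{n,q,j})$ be centered Gaussian with this covariance. For a single pair, \eqref{e:bessel} and $(B4)$ show that $\|\mathcal A\|_F^2$ is comparable to $\|\Om\|_F^2N^{-1}\tr\G^2$. This gives the stated variance bounds.

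Any subsequence has a further one along which the covariances converge. Along it, apply Lemma \ref{l:clt} conditionally on the noise, and then the Cram\'er--Wold device. It follows that the laws of $(\sqrt N\widetilde\V_n^*\mathcal E_n\widetilde\V_n)_{\mathcal J}$ and $(\mathbf N_{n,q,j})_{\mathcal J}$ merge in bounded Lipschitz distance. Since $\lambda_\ell(\mathbf D_n+\cdot)$ is $1$-Lipschitz, \eqref{e:rep} gives the approximation in $(i)$. If $r_2=1$, the left side of \eqref{e:rep} has median $0$ and the Gaussian variable is centered, so $\mathbf D_n\to0$. This proves $(i)$.

\medskip\noindent\textbf{(d) No outliers in larger dimensions.}
Under the hypotheses of $(ii)$, put $\gamma=p/N$ and suppose that $\gamma/\theta^2\to\infty$ along a subsequence. We show that partly resampling the noise would push $\|\W_Z\|$ above $\tau_n$. The Gaussian inequalities used here can be found in Vershynin (2018).

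For a fixed unit vector $v$, the covariance of $\Z v$ lies between $(c/N)\I$ and $(C/N)\I$. The upper bound, Bernstein's inequality and a $1/4$-net of the sphere in $\bbR^N$ give
\begin{equation}\label{e:net}
\|\Z^*\Z-\E\Z^*\Z\|\le C\sqrt\gamma\qquad\text{w.h.p.}
\end{equation}
In particular, $c\gamma\I\preceq\Z^*\Z\preceq C\gamma\I$ w.h.p. By \eqref{e:trace} and $\|\G\|\le C$, with probability at least $1/3$ the matrix $\G$ has at least $cN$ eigenvalues exceeding $c$. Let $\mathbb S$ be the unit sphere of the span of their eigenvectors. Outside an event of vanishing probability, $\|\Z v\|^2\ge v^*\K v\ge\mu-C\theta$ for $v\in\mathbb S$.

Condition on a realization of $\Z$ with all these properties, and let $\Z'$ be an independent copy. The Gaussian process $\langle\Z vv^*,\Z'\rangle$, $v\in\mathbb S$, has variances at most $C\gamma/N$. Its increments have variance at least $c(\gamma/N)\|vv^*-ww^*\|_F^2$. The set $\{vv^*:v\in\mathbb S\}$ contains $e^{cN}$ points at mutual distance at least $c$. By Sudakov's inequality and Gaussian concentration, the supremum of the process is at least $c\sqrt\gamma$ w.h.p.

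For $0<t<1/2$, put $\Z_t=\sqrt{1-t^2}\,\Z+t\Z'$. At a maximizing $v$, using \eqref{e:net} for both copies,
\[
\|\Z_tv\|^2\ge\|\Z v\|^2-t^2\|\Z^*\Z-\Z'^*\Z'\|+ct\sqrt\gamma\ge\mu-C\theta+(ct-Ct^2)\sqrt\gamma .
\]
For small fixed $t$ and large $n$, the right side exceeds $\mu>\tau_n$. So $\Pp(\|\Z_t\|^2>\tau_n)\ge1/4$. But $\Z_t$ has the law of $\Z$, which contradicts \eqref{e:outlier}. \qed

\section{Conclusion and open problems}\label{s:conclusion}
For linear measurements with four moments, the top wavelet eigenvalues pass through three regimes as $p$ grows. The centering at $\bar\lambda$ fails at $p\asymp\sqrt N\theta$, and the limit $\xi$ fails at $p\asymp N\theta$. For nondegenerate Gaussian noise, outliers cannot persist beyond $p\asymp N\theta^2$. Apart from these relations, the scale only has to diverge more slowly than $n$.

Several questions remain. $(i)$ Theorem \ref{t:outlier} says nothing about eigenvalues at distance $o(\theta)$ from the noise spectrum, which includes the critical window for white noise. $(ii)$ We proved its second part for Gaussian noise only. $(iii)$ The medians depend on the law of the noise, and a data-driven estimate of the resulting bias would be useful. $(iv)$ As in ABDW, $r$ is fixed and the scaling matrix is diagonalizable.

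\appendix
\section{Assumptions on the wavelet multiresolution analysis}\label{s:mra}
These assumptions are used only in Section \ref{s:examples}. The functions $\phi$ and $\psi$ are the compactly supported scaling function and wavelet of an orthonormal multiresolution analysis, with $\int\phi=1$. The wavelet has $N_\psi\ge1$ vanishing moments, and $|\widehat\psi(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>1$. For dyadic $b\ge2$, put
\[
\mathfrak h_b(s)=b^{-1/2}\!\int\phi(t+s)\psi(t/b)\,dt,\qquad D(b,k)=\sum_sY(s)\mathfrak h_b(bk-s),\qquad\mathcal H_b(x)=\sum_s\mathfrak h_b(s)e^{-\ii sx}.
\]
Let $H_b(x)=b^{-1/2}\mathcal H_b(x/b)$ for $-b\pi\le x<b\pi$, and $H_b(x)=0$ otherwise. Moulines et al.\ (2007, Section 3 and Appendix A) show that $\mathcal H_b$ is a trigonometric polynomial divisible by $(1-e^{-\ii x})^{N_\psi}$, and that
\begin{equation}\label{e:filter}
|H_b(x)|\le C|x|^{N_\psi}(1+|x|)^{-\alpha-N_\psi},\qquad H_b(x)\to\overline{\widehat\psi(x)}\quad(b\to\infty).
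\end{equation}
The sequences $\mathfrak h_b(bk-\cdot)$, $k\in\mathbb Z$, are orthonormal. Equivalently,
\begin{equation}\label{e:ortho}
\sum_m|H_b(x+2\pi m)|^2=1 .
\end{equation}

\section{Auxiliary statements}\label{s:aux}
The series in $(B3)$ converge in $L^4$, and no bound below depends on the number of innovations. We may therefore take this number to be finite.

The first lemma bounds the noise. For a deterministic matrix times a matrix with independent entries, a bound of this kind is due to Vershynin (2011).

\begin{lemma}\label{l:norm}
Under $(B3)$, $\E\|\Z\|\le C(1+\sqrt{p/N})$.
\end{lemma}
\begin{proof}
We use Corollary 2.7 of Brailovskaya and van Handel (2024). It concerns a sum $\Upsilon$ of independent centered symmetric $d\times d$ matrices of norm at most $R$, and the Gaussian matrix $\Upsilon_G$ with the same mean and covariance. With $\sigma^2=\|\E\Upsilon^2\|$ and $\sigma_*^2=\sup_{\|u\|=\|v\|=1}\E|u^*\Upsilon v|^2$, it gives
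\[
\E\|\Upsilon\|\le\E\|\Upsilon_G\|+C\big(\sigma_*(\log d)^{1/2}+R^{1/3}\sigma^{2/3}(\log d)^{2/3}+R\log d\big).
\]
Let $d=N+p$ and $\Upsilon_\iota=\big(\begin{smallmatrix}\mathbf 0&\Phi_\iota^*\\ \Phi_\iota&\mathbf 0\end{smallmatrix}\big)$. By \eqref{e:bessel}, $\|\Upsilon_\iota\|\le C$ and $\sum_\iota\Upsilon_\iota^2\preceq Cd\,\I$. We must show that $\E\|\sum_\iota\eps_\iota\Upsilon_\iota\|\le C\sqrt d$. By symmetrization, we may assume that the $\eps_\iota$ are symmetric. Let $\zeta_\iota=\eps_\iota\mathbf 1\{|\eps_\iota|>d^{1/4}\}$.

For $\Upsilon=\sum_\iota(\eps_\iota-\zeta_\iota)\Upsilon_\iota$, we have $\sigma_*\le C$, $\sigma\le C\sqrt d$ and $R\le Cd^{1/4}$. A net argument gives $\E\|\Upsilon_G\|\le C\sigma_*\sqrt d$. So $\E\|\Upsilon\|\le C\sqrt d$.

For the remainder, $\E\zeta_\iota^2\le Cd^{-1/2}$. Using $\tr(\Upsilon_\iota\Upsilon_{\iota'}\Upsilon_\iota\Upsilon_{\iota'})\le\tr(\Upsilon_\iota^2\Upsilon_{\iota'}^2)$, we get
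\[
\E\tr\Big(\sum_\iota\zeta_\iota\Upsilon_\iota\Big)^4\le C\sum_\iota\tr\Upsilon_\iota^4+3\tr\Big(\sum_\iota\E\zeta_\iota^2\,\Upsilon_\iota^2\Big)^2\le Cd^2 .
\]
So the remainder also has expected norm at most $C\sqrt d$.
\end{proof}

\begin{lemma}\label{l:clt}
Let $\mathcal A=\mathcal A_n$ be deterministic and symmetric, with $\|\mathcal A\|\to0$, $\sum_\iota\mathcal A_{\iota\iota}^2\to0$ and $2\|\mathcal A\|_F^2\to\sigma^2<\infty$. Then $\boldsymbol\eps^*\mathcal A\boldsymbol\eps-\tr\mathcal A$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{lemma}
\begin{proof}
We may assume $\sigma>0$. The centered diagonal part tends to $0$ in $L^2$. The off-diagonal part is a multilinear polynomial whose influences, that is, the sums of the squared coefficients involving a given variable, are at most $4\|\mathcal A\|^2$. Theorem 2.1 of Mossel et al.\ (2010) concerns unit-variance multilinear polynomials of bounded degree in independent standardized variables with bounded third absolute moments. It states that, as the largest influence tends to $0$, replacing the variables by standard Gaussians changes the law by $o(1)$ in Kolmogorov distance. So we may take Gaussian innovations. Then diagonalize $\mathcal A$ and apply Lyapunov's theorem.
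\end{proof}

The next lemma serves in place of a Poincar\'e inequality, which is not available under four moments.

\begin{lemma}\label{l:es}
Let $f$ be a smooth, square-integrable, possibly complex function of the innovations. Let $f_\iota$ and $f'_\iota$ be the values of $f$ and $\partial_\iota f$ when $\eps_\iota$ is set to $0$. Suppose that $\beta_\iota$ does not depend on $\eps_\iota$, and that
\[
|f-f_\iota-\eps_\iota f'_\iota|\le\eps_\iota^2\beta_\iota\ \text{ always},\qquad|\partial_\iota f-f'_\iota|\le\beta_\iota\ \text{ when }|\eps_\iota|\le2 .
\]
Then $\Var f\le C\sum_\iota\E|\partial_\iota f|^2+C\sum_\iota\E[\beta_\iota^2\mathbf 1\{|\eps_\iota|\le2\}]$.
\end{lemma}
\begin{proof}
By the Efron--Stein inequality, $\Var f\le\sum_\iota\E|f-f_\iota|^2\le C\sum_\iota\E(|f'_\iota|^2+\beta_\iota^2)$. The event $\{|\eps_\iota|\le2\}$ has probability at least $3/4$ and is independent of $(f'_\iota,\beta_\iota)$. So inserting its indicator costs at most a factor $4/3$. On this event, $|f'_\iota|\le|\partial_\iota f|+\beta_\iota$.
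\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conc}]
Here $\eps_\iota$ and $\Phi_\iota$ refer to the noise, and a superscript $(\iota)$ means that $\eps_\iota$ is set to $0$.

\medskip\noindent\emph{The traces.} The function $g$ and its derivatives are in $L^2$. So $g(t)=\int\check g(s)e^{\ii st}ds$ with $\int(1+s^2)|\check g(s)|ds<\infty$. For symmetric $\M$, let $\varphi(\M)$ be $\tr(g(\M)\M_1)$ or $\tr(g(\M)\M_1g(\M)\M_2)$. Differentiate the exponentials by Duhamel's formula. The first derivative of $\varphi$ in a direction $\mathbf E$ is an integral, of bounded total mass, of terms $\tr(\mathbf E\F_1)$ with $\|\F_1\|\le C$. The second derivative in directions $\mathbf E,\mathbf E'$ is such an integral of terms $\tr(\mathbf E\F_1\mathbf E'\F_2)$ with $\|\F_1\|,\|\F_2\|\le C$. Hence
\begin{equation}\label{e:phi}
\|\nabla\varphi(\M)\|\le C,\qquad\|\nabla\varphi(\M)-\nabla\varphi(\M')\|_F\le C\|\M-\M'\|_F .
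\end{equation}
Let $f=\varphi(\K')$. We have $\K'=\K'^{(\iota)}+\eps_\iota\K_1+\eps_\iota^2\K_2$, where
\[
\K_1=\frac{\Phi_\iota^*\Pi\Z^{(\iota)}+\Z^{(\iota)*}\Pi\Phi_\iota}{\theta\sqrt N},\qquad\K_2=\frac{\Phi_\iota^*\Pi\Phi_\iota}{\theta N}\succeq0 .
\]
Expand $\varphi$ to first order along $\eps_\iota\K_1$, using the second bound in \eqref{e:phi} for the remainder. Then add $\eps_\iota^2\K_2$, using the first bound. This gives the first hypothesis of Lemma \ref{l:es} with $\beta_\iota=C(\|\K_1\|_F^2+\tr\K_2)$. The second hypothesis follows from \eqref{e:phi}, because $\partial_\iota f=\langle\nabla\varphi(\K'),\K_1+2\eps_\iota\K_2\rangle$ and $\|\K_2\|_F\le\tr\K_2\le C$.

By \eqref{e:bessel}, $\E\|\Phi_\iota^*\Pi\Z^{(\iota)}\|_F^2\le C\|\Phi_\iota\|_F^2$ and $\sum_\iota\|\Phi_\iota\|_F^4\le CpN$. For a vector-valued linear form in the innovations, the fourth moment of the norm is at most $C$ times the squared second moment. Therefore
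\[
\sum_\iota\E\beta_\iota^2\le\frac C{\theta^2N^2}\sum_\iota\|\Phi_\iota\|_F^4\le\frac{Cp}{N\theta^2}.
\]
Also $\partial_\iota f=2\theta^{-1}N^{-1/2}\langle\Phi_\iota,\Pi\Z\nabla\varphi(\K')\rangle$, so
\[
\sum_\iota\E|\partial_\iota f|^2\le\frac{C\,\E\|\Z\|_F^2}{N\theta^2}\le\frac{Cp}{N\theta^2}.
\]
Thus $\Var f=O(1)$. For two different pairs, take $\M$ block diagonal, with the two matrices $\K'$ as its blocks, and place $\M_1,\M_2$ off the diagonal. The bounds above then apply to each block.

\medskip\noindent\emph{The quadratic form.} Put $t_0=x_n/\theta\ge c_0$ and
\[
\Upsilon=\frac{\sqrt{x_n}}\theta\begin{pmatrix}\mathbf 0&\Z^*\Pi\\ \Pi\Z&\mathbf 0\end{pmatrix}=\sum_\iota\eps_\iota\Upsilon_\iota,\qquad w=\binom{\Z^*u}0=\sum_\iota\eps_\iota v_\iota,\qquad\widetilde g(t)=g\Big(\frac{t^2-t_0^2}{t_0}\Big).
\]
Then $u^*\Z\G\Z^*u=w^*\widetilde g(\Upsilon)w$. The function $\widetilde g$ vanishes for $|t|\ge t_0$. For $|t|\le t_0$, the argument of $g$ has bounded derivatives and modulus at least $t_0-|t|$. So $\widetilde g$ and its first six derivatives are $O((1+t_0-|t|)^{-1})$ there, and are bounded in $L^2$ uniformly in $n$. Hence $\widetilde g(t)=\int m_n(s)e^{\ii st}ds$ with $\int(1+|s|)^5|m_n(s)|ds\le C$. Since $\theta\to\infty$ and $\delta_n\to0$, Minkowski's inequality reduces the claim to
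\begin{equation}\label{e:iso}
\Var f\le C(1+|s|)^{10}(1+\delta_n^2\theta^2)/N\qquad\text{for }f=w^*e^{\ii s\Upsilon}w .
\end{equation}
We may take $s\ge0$. From \eqref{e:bessel}, $x_n\le C\theta^2$ and $p\le CN\theta^2$ we obtain, for all complex $\M$ and $z$,
\begin{equation}\label{e:sums}
\begin{gathered}
\sum_\iota|\langle\Upsilon_\iota,\M\rangle|^2\le\frac CN\|\M\|_F^2,\qquad\|\Upsilon_\iota\|^2\le\frac{C\delta_n^2}N,\qquad\sum_\iota\|\Upsilon_\iota z\|^2\le C\theta^2\|z\|^2,\\
\sum_\iota|v_\iota^*z|^2\le\frac CN\|z\|^2,\qquad\sum_\iota\|v_\iota\|^4\le\frac CN .
\end{gathered}
\end{equation}
Also $\E\|w\|^4\le C$ by \eqref{e:Z}. Write $w(t)=e^{\ii t\Upsilon}w$ and
\[
b_\iota=\|v_\iota\|+\int_0^s\|\Upsilon_\iota w^{(\iota)}(t)\|dt,\qquad\widetilde b_\iota=\|v_\iota\|+\int_0^s\|\Upsilon_\iota w(t)\|dt .
\]
Duhamel's formula reads
\[
e^{\ii t\Upsilon}-e^{\ii t\Upsilon^{(\iota)}}=\ii\eps_\iota\int_0^te^{\ii(t-t')\Upsilon}\Upsilon_\iota e^{\ii t'\Upsilon^{(\iota)}}dt',
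\]
and it also holds with $\Upsilon$ and $\Upsilon^{(\iota)}$ exchanged in the integrand. Therefore
\begin{equation}\label{e:duh}
\|w(t)-w^{(\iota)}(t)\|\le|\eps_\iota|\min(b_\iota,\widetilde b_\iota),\qquad0\le t\le s .
\end{equation}
Recalling that $^*$ is transposition without conjugation, we have
\begin{equation}\label{e:grad}
\partial_\iota f=2v_\iota^*w(s)+\ii\int_0^sw(s-t)^*\Upsilon_\iota w(t)\,dt .
\end{equation}
Applying Duhamel's formula twice gives
\begin{align*}
f-f_\iota-\eps_\iota f'_\iota={}&\eps_\iota^2v_\iota^*e^{\ii s\Upsilon}v_\iota+2\eps_\iota v_\iota^*\big(e^{\ii s\Upsilon}-e^{\ii s\Upsilon^{(\iota)}}\big)w^{(\iota)}\\
&-\eps_\iota^2\iint_{t,t'\ge0,\ t+t'\le s}w^{(\iota)}(t)^*\Upsilon_\iota e^{\ii(s-t-t')\Upsilon}\Upsilon_\iota w^{(\iota)}(t')\,dt\,dt' .
\end{align*}
The right side has modulus at most $\eps_\iota^2b_\iota^2$. When $|\eps_\iota|\le2$, relations \eqref{e:duh} and \eqref{e:grad} give
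\[
|\partial_\iota f-f'_\iota|\le C(1+s)b_\iota^2,\qquad b_\iota\le C(1+s)\widetilde b_\iota .
\]
So Lemma \ref{l:es} applies with $\beta_\iota=C(1+s)b_\iota^2$. By \eqref{e:sums}, \eqref{e:grad} and H\"older's inequality,
\begin{gather*}
\sum_\iota|\partial_\iota f|^2\le C(\|w\|^2+s^2\|w\|^4)/N,\\
\sum_\iota\beta_\iota^2\mathbf 1\{|\eps_\iota|\le2\}\le C(1+s)^6\sum_\iota\widetilde b_\iota^{\,4}\le C(1+s)^6(1+s^4\delta_n^2\theta^2\|w\|^4)/N .
\end{gather*}
Taking expectations proves \eqref{e:iso}.
\end{proof}

\section{Proofs: Section \ref{s:examples}}
\begin{proof}[Proof of Proposition \ref{p:linear}]
Let $b=a2^j$. Put $\mathbf f_b(x)=H_b(x)a^{-(\hh)}\mathcal F_X(x/b)$ for the signal, and $\mathbf f_b(x)=H_b(x)\mathcal F_Z(x/b)$ for the noise. For the signal,
\begin{equation}\label{e:ff}
\mathbf f_b(x)\overline{\mathbf f_b(x)}{}^*=|H_b(x)|^2(2^j/|x|)^{\hh}\,\Omega(x/b)\,(2^j/|x|)^{\hh}.
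\end{equation}
By \eqref{e:filter} and $0<h_i+1/2\le N_\psi$, in both cases $\|\mathbf f_b(x)\|\le C(1+|x|)^{-\alpha}$.

The columns of $\sqrt N\X$, or of $\sqrt N\Z$, are linear in the innovations. They form a weakly stationary sequence with spectral density
\begin{equation}\label{e:sd}
\frac1{2\pi}\sum_m\mathbf f_b(x+2\pi m)\overline{\mathbf f_b(x+2\pi m)}{}^* .
\end{equation}
This density is uniformly bounded, which gives the first condition in \eqref{e:bessel}. The columns of the matrix $\Phi_\iota$ attached to entry $i$ of $\boldsymbol\eps(s)$ are Fourier coefficients of the $i$-th column of
\[
b^{-1/2}\sum_m\mathbf f_b(x+2\pi m)e^{-\ii(x+2\pi m)s/b}.
\]
Since $\alpha>1$, this function is $O(b^{-1/2})$. Parseval's identity gives $\delta_n\le Ca^{-1/2}$, and $(B3)$ follows.

Assumption $(B5)$ follows from \eqref{e:sd} and \eqref{e:ortho}. For $(B4)$, use \eqref{e:filter} to choose $x_0$ such that the terms with $|x+2\pi m|\le x_0$ contribute at least $1/2$ to \eqref{e:ortho}. If $\Omega\succ0$, then \eqref{e:ff} is at least $c|H_b(x)|^2\I$ for $0<|x|\le x_0$ and large $n$. So \eqref{e:sd} is bounded below, which gives $(B4)$.

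It remains to prove $(B2)$. Dominated convergence in \eqref{e:ff}, together with $\Omega(-x)=\overline{\Omega(x)}$, gives $\B_a\to\B(2^j)$ as in \eqref{e:Bformula}. Let $j_*$ be the largest octave and $N_*=n_{a,j_*}$. As in Moulines et al.\ (2007), stack the $k$-th groups of $2^{j_*-j}$ consecutive columns of $\sqrt N\X$, over all octaves $j$, into a vector $\mathbf d(k)$. This sequence is weakly stationary. The entries of its spectral density are folded sums like \eqref{e:sd}, involving the filters of two octaves and a unimodular factor that does not depend on $n$. By the same domination, they are uniformly bounded and converge almost everywhere. So the autocovariances $\Sigma_n(k)$ of $\mathbf d$ converge in $\ell^2$.

A linear combination of the entries of the matrices $\sqrt N(\Bh-\B_a)$ is the centered version of $N_*^{-1/2}\sum_{k\le N_*}\mathbf d(k)^*\M\mathbf d(k)$, for a fixed symmetric $\M$. It equals $\boldsymbol\eps^*\mathcal A\boldsymbol\eps-\tr\mathcal A$, where $\mathcal A$ satisfies \eqref{e:Abounds} by $(B3)$. Moreover,
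\[
\|\mathcal A\|_F^2=\sum_{|k|<N_*}(1-|k|/N_*)\tr\big(\M\Sigma_n(k)\M\Sigma_n(k)^*\big)
\]
converges. Lemma \ref{l:clt} and the Cram\'er--Wold device complete the proof.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2023). Wavelet eigenvalue regression in high dimensions. \emph{Stat. Inference Stoch. Process.} \textbf{26}, 1--32.
\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2024). On high-dimensional wavelet eigenanalysis. \emph{Ann. Appl. Probab.} \textbf{34}, 5287--5350. arXiv:2102.05761.
\item Abry, P. and Didier, G. (2018a). Wavelet estimation for operator fractional Brownian motion. \emph{Bernoulli} \textbf{24}, 895--928.
\item Abry, P. and Didier, G. (2018b). Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion. \emph{J. Multivariate Anal.} \textbf{168}, 75--104.
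\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2024). On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions. arXiv:2401.02815.
\item Anderson, T.~W. (1963). Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} \textbf{34}, 122--148.
\item Bai, Z. and Yao, J. (2008). Central limit theorems for eigenvalues in a spiked population model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{44}, 447--474.
\item Bai, Z. and Yin, Y.~Q. (1988). Convergence to the semicircle law. \emph{Ann. Probab.} \textbf{16}, 863--875.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} \textbf{33}, 1643--1697.
\item Ben Arous, G., Huang, D.~Z. and Huang, J. (2021). Long random matrices and tensor unfolding. arXiv:2110.10210.
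\item Benaych-Georges, F. and Nadakuditi, R.~R. (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} \textbf{111}, 120--135.
\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} \textbf{34}, 1734--1838.
\item Cai, T.~T., Han, X. and Pan, G. (2020). Limiting laws for divergent spiked eigenvalues and largest nonspiked eigenvalue of sample covariance matrices. \emph{Ann. Statist.} \textbf{48}, 1255--1280.
\item Diaconu, S. (2021). On the eigenstructure of covariance matrices with divergent spikes. arXiv:2112.07591.
\item Didier, G. and Pipiras, V. (2011). Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} \textbf{17}, 1--33.
\item Ding, X. and Yang, F. (2021). Spiked separable covariance matrices and principal components. \emph{Ann. Statist.} \textbf{49}, 1113--1138.
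\item Feldman, M.~J. (2021). Spiked singular values and vectors under extreme aspect ratios. arXiv:2104.15127.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} \textbf{171}, 295--341.
\item Moulines, E., Roueff, F. and Taqqu, M.~S. (2007). On the spectral density of the wavelet coefficients of long-memory time series with application to the log-regression estimation of the memory parameter. \emph{J. Time Ser. Anal.} \textbf{28}, 155--187.
\item Onatski, A. (2012). Asymptotics of the principal components estimator of large factor models with weakly influential factors. \emph{J. Econometrics} \textbf{168}, 244--258.
\item Paul, D. (2007). Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} \textbf{17}, 1617--1642.
\item Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. \emph{Probab. Theory Related Fields} \textbf{150}, 471--509.
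\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Wang, W. and Fan, J. (2017). Asymptotics of empirical eigenstructure for high dimensional spiked covariance. \emph{Ann. Statist.} \textbf{45}, 1342--1374.
\item Wang, Z. and Qin, B. (2026). Local law and outlier eigenvalues of spiked separable covariance matrices. arXiv:2608.29872.
\end{list}}

\end{document}
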